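\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vx}{\operatorname{vx}}
\newcommand{\SYT}{\operatorname{SYT}}

\begin{document}

\title[Vertices of $0$-Hecke modules]{Vertices and the decomposition of induced $0$-Hecke modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(W,S)$ be a finite Coxeter system and $H$ its $0$-Hecke algebra over a field.
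We determine the indecomposable summands of every parabolically induced $H$-module.
First, we show that an indecomposable $H$-module has a unique vertex $I\subseteq S$ and a unique source, and that the modules with a given vertex and source are indexed by the sets of generators outside $I$ that commute with $I$.
This gives an exact count of the summands of an induced module.
Second, we prove a unique factorization theorem for indecomposable $H_n(0)$-modules under the induction product.
Finally, using projective covers, we decompose the $H_n(0)$-module on the standard tableaux of an arbitrary skew shape.
This proves a conjecture of Kim, Lee, and Oh.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1959, Green~\cite{Green59} attached a vertex and a source to each indecomposable modular representation of a finite group, and he proved that induction between $p$-groups preserves absolute indecomposability in characteristic $p$.
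Together with his correspondence~\cite{Green64}, these results are the basic tools for decomposing induced modules.
Vertices and the Green correspondence were carried over to Hecke algebras of type $A$ with an invertible parameter $q$ (see~\cite{Du}).

At $q=0$, induction is well understood on Grothendieck groups~\cite{KT,DHT} and on projective modules.
Norton~\cite{Norton} decomposed the regular representation.
Huang~\cite{Huang} described a module induced from projective indecomposables by a generalized ribbon, whose $k$ components can be joined in $2^{k-1}$ ways, one for each indecomposable summand.
For nonprojective modules, indecomposability has been studied one family at a time.
It was established for the modules attached to dual immaculate functions~\cite{BBSSZ} and to extended Schur functions~\cite{Searles}, and K\"onig~\cite{Konig} found the indecomposable summands of the modules of Tewari and van Willigenburg~\cite{TvW}.
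All of these belong to the class of weak Bruhat interval modules~\cite{JKLO}.

The work closest to ours is that of Kim, Lee, and Oh~\cite{KLO}.
They studied the module $X_D$ spanned by the standard tableaux of a skew shape $D$, whose quasisymmetric characteristic is the skew Schur function.
They proved that $X_D$ is indecomposable when $D$ is connected, and that it is decomposable when two consecutive components of $D$ are ribbons.
They conjectured that $X_D$ is indecomposable in all remaining cases \cite[Section~7]{KLO}.
Since $X_D$ is induced from the modules of the components of $D$, this is an instance of a general problem: \emph{how does a parabolically induced $0$-Hecke module decompose?}
We know of no earlier solution of either the problem or the conjecture.

Our starting point is the method by which Choi, Kim, Nam, and Oh~\cite{CKNO} find the projective cover of a module generated by one tableau.
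They cut the generator into horizontal strips and decide at each break whether the two strips must be glued.
Every break that stays open doubles the number of summands of the cover.
They then detect elements of the radical by the occurrence of particular generators in a reduced word.
We apply the same bookkeeping with arbitrary modules in place of strips.
A generator outside a parabolic subalgebra is a break, and it can be closed by letting it act as $0$ or as $1$.
What has to be decided is whether the two closures belong to the same summand of the induced module.

Our first aim is to decide this for every finite Coxeter system $(W,S)$, over any field.
For $I\subseteq S$, let $I^\perp$ be the set of generators outside $I$ that commute with every element of $I$.
We show that an indecomposable module $M$ has a smallest subset $\vx(M)\subseteq S$ such that $M$ is a summand of a module induced from that subset.
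Unlike a vertex for a group, this subset is unique, not merely unique up to conjugacy.
We classify the indecomposable modules in terms of vertices and sources (Theorem~\ref{thm:classification}); the case of the empty vertex is Norton's classification of projective indecomposables.
It follows that, for an indecomposable module $N$ over the parabolic subalgebra of type $L$, the induced module $\Ind_L^S N$ has exactly
\begin{equation}\label{eq:count}
2^{\,|\vx(N)^\perp\setminus L|}
\end{equation}
indecomposable summands, all explicit and pairwise nonisomorphic (Theorem~\ref{thm:induction}).
Projective covers make this count effective: for irreducible $W$, a nonprojective module with an indecomposable projective cover has vertex $S$ (Corollary~\ref{cor:top}).

Our second aim is to work out the consequences in type $A$.
We decompose all induction products (Theorem~\ref{thm:product}).
We then show that indecomposable modules factor uniquely into primes, so that the split Grothendieck ring of the tower $(H_n(0))_{n\ge0}$ is a free algebra (Theorem~\ref{thm:factor}).
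Lastly, we give the complete decomposition of $X_D$, which contains the conjecture of Kim, Lee, and Oh (Theorem~\ref{thm:skew}).

Section~\ref{sec:prelim} fixes notation and introduces the functors that close the breaks.
Section~\ref{sec:vertex} proves the results for general $W$.
Induction products are treated in Section~\ref{sec:product} and skew shapes in Section~\ref{sec:skew}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\kk$ is a field and modules are finite dimensional left modules.
We use the Krull--Schmidt theorem freely.

\subsection{The $0$-Hecke algebra and its projective modules}

Let $(W,S)$ be a finite Coxeter system.
Its \emph{$0$-Hecke algebra} $H$ is the $\kk$-algebra generated by idempotents $\pi_s$ $(s\in S)$ subject to the braid relations of $W$.
It has a basis $\{\pi_w\mid w\in W\}$, where $\pi_w$ is the product of generators along a reduced expression of $w$.
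The assignment $\pi_s\mapsto 1-\pi_s$ defines an automorphism $\theta$ of $H$ (see~\cite{Fayers}).
For the symmetric group $\mathfrak S_n$ we write $H_n(0)$ for $H$ and $\pi_i$ for $\pi_{s_i}$.

For $J\subseteq S$, let $\bfF_J$ be the one-dimensional module on which $\pi_s$ acts as $1$ if $s\in J$ and as $0$ otherwise.
Let $\bfP_J$ be its projective cover.
By~\cite{Norton}, the $\bfF_J$ are all the simple modules,
\begin{equation}\label{eq:norton}
H\cong\bigoplus_{J\subseteq S}\bfP_J,
\qquad
\dim\bfP_J=\#\{w\in W\mid w\text{ has right descent set }J\}.
\end{equation}
The multiplicity of $\bfP_J$ in the projective cover of a module $M$ is $\dim\Hom_H(M,\bfF_J)$.
In particular, the projective cover of $M$ is indecomposable exactly when $M$ has a simple top.

\subsection{Parabolic induction}

For $I\subseteq S$, let $W_I$ and $H_I$ be the corresponding parabolic subgroup and subalgebra.
We denote the simple and projective indecomposable $H_I$-modules by $\bfF^I_J$ and $\bfP^I_J$.
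For $I\subseteq L\subseteq S$ and an $H_I$-module $N$, set $\Ind_I^L N:=H_L\otimes_{H_I}N$.
Define
\[
\partial I:=\{s\in S\setminus I\mid st\neq ts\text{ for some }t\in I\},
\qquad
I^\perp:=S\setminus(I\cup\partial I).
\]
Note that $H_{I\cup I^\perp}=H_I\otimes H_{I^\perp}$.

We need the Mackey formula as a direct sum decomposition.
It is standard, and we recall the argument.
Let $\mathcal D_I$ be the set of shortest representatives of the double cosets $W_I\backslash W/W_I$.

\begin{lemma}\label{lem:mackey}
Let $N$ be an $H_I$-module.
For $d\in\mathcal D_I$, let $U_d\subseteq\Ind_I^S N$ be the span of the elements $\pi_w\otimes x$ with $w\in W_IdW_I$ and $x\in N$.
Then
\[
\Ind_I^S N=\bigoplus_{d\in\mathcal D_I}U_d
\quad\text{and}\quad
U_d\cong\Ind_{I\cap dId^{-1}}^I(\pi_d\otimes N)
\]
as $H_I$-modules.
\end{lemma}

\begin{proof}
For $t\in I$ we have $\pi_t\pi_w\in\{\pi_w,\pi_{tw}\}$, and similarly on the right.
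Hence each double coset spans an $H_I$-subbimodule of $H$, which gives the direct sum.

Put $K=I\cap dId^{-1}$.
For $t\in K$ we have $\pi_t\pi_d=\pi_d\pi_{d^{-1}td}$, so $\pi_d\otimes N$ is an $H_K$-submodule of $U_d$.
Every element of $W_IdW_I$ is uniquely of the form $udv$ with $u,v\in W_I$ and $u$ shortest in $uW_K$, and lengths add in this product \cite[Section~2.1]{GP}.
Therefore the natural map $\Ind_K^I(\pi_d\otimes N)\to U_d$ is bijective.
\end{proof}

\subsection{Partial tops}

Let $I\subseteq S$ and $B\subseteq S\setminus I$.
Define an algebra homomorphism $\rho_{I,B}:H\to H_I$ by
\[
\rho_{I,B}(\pi_s)=
\begin{cases}
\pi_s&\text{if }s\in I,\\
1&\text{if }s\in B,\\
0&\text{otherwise.}
\end{cases}
\]
The braid relations are preserved.
Indeed, if one of the two generators involved goes to $0$, then both sides go to $0$.
If one goes to $1$, then both sides go to the image of the other, which is idempotent.
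Maps of this kind were used by Denton~\cite{Denton} to construct idempotents.

For an $H$-module $M$, define the $H_I$-module
\[
\Phi_{I,B}(M):=H_I\otimes_H M=M/(\ker\rho_{I,B})M,
\]
where $H$ acts on $H_I$ through $\rho_{I,B}$.
This is the largest quotient of $M$ on which the generators outside $I$ act by the scalars prescribed by $B$.
The functor $\Phi_{I,B}$ is additive.
We write $\Phi^L_{I,B}$ when the ambient algebra is $H_L$.

\begin{lemma}\label{lem:phi}
Let $I,L\subseteq S$ and $B\subseteq S\setminus I$.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $\Phi_{I,B}\circ\Ind_L^S\cong\Ind_{I\cap L}^I\circ\,\Phi^L_{I\cap L,B\cap L}$.
In particular, $\Phi_{I,B}\circ\Ind_L^S\cong\Ind_L^I$ if $L\subseteq I$.
\item If $I\subseteq L$, then $\Phi_{I,B}\cong\Phi^L_{I,B\cap L}\circ\Phi_{L,B\setminus L}$.
\item For every $H$-module $M$ and $J\subseteq S$,
\[
\Hom_H(M,\bfF_J)\cong\Hom_{H_I}(\Phi_{I,J\setminus I}(M),\bfF^I_{J\cap I}).
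\]
Consequently, if $\Phi_{I,B}(M)=0$ for all $B\subseteq S\setminus I$, then $M=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), both functors are extension of scalars along the restriction of $\rho_{I,B}$ to $H_L$.
In (b), both are extension of scalars along $\rho_{I,B}$.
For (c), observe that $H$ acts on $\bfF_J$ through $\rho_{I,J\setminus I}$, and that every nonzero module has a simple quotient.
\end{proof}

\subsection{The $H_n(0)$-action on standard skew tableaux}

Let $D$ be a skew shape with $n$ boxes, drawn in English notation, and let $\SYT(D)$ be its set of standard Young tableaux.
The module $X_D$ of~\cite{KLO}, which extends a construction of Searles~\cite{Searles}, has basis $\SYT(D)$ and action
\begin{equation}\label{eq:action}
\pi_i\cdot T=
\begin{cases}
T&\text{if the column of $i$ is left of the column of $i+1$},\\
0&\text{if $i$ and $i+1$ share a column},\\
s_i\cdot T&\text{otherwise}.
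\end{cases}
\end{equation}
Here $s_i\cdot T$ is $T$ with $i$ and $i+1$ exchanged.
By a \emph{ribbon} we mean a connected skew shape with no $2\times2$ square.

\section{The vertex and the source of an indecomposable module}\label{sec:vertex}

\begin{definition}
An $H$-module is \emph{$I$-projective} if it is isomorphic to a direct summand of $\Ind_I^S N$ for some $H_I$-module $N$.
An $H_I$-module is \emph{full} if it is indecomposable and is not $K$-projective for any proper subset $K$ of $I$.
\end{definition}

The $\emptyset$-projective modules are the projective modules.
For a full $H_I$-module $N$ and a subset $A\subseteq I^\perp$, put
\[
\bfM(I,N,A):=\Ind_{I\cup I^\perp}^S\bigl(N\otimes\bfP^{I^\perp}_A\bigr).
\]
Applying~\eqref{eq:norton} to $H_{I^\perp}$ gives
\begin{equation}\label{eq:split}
\Ind_I^S N\cong\bigoplus_{A\subseteq I^\perp}\bfM(I,N,A).
\end{equation}
The main result of this section says that no further splitting occurs.

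\begin{theorem}\label{thm:classification}
\hfill
\begin{enumerate}[label={\rm(\alph*)}]
\item Each $\bfM(I,N,A)$ is indecomposable.
\item $\bfM(I,N,A)$ is $L$-projective if and only if $I\subseteq L$.
\item Every indecomposable $H$-module is isomorphic to some $\bfM(I,N,A)$.
The sets $I$ and $A$ and the isomorphism class of $N$ are uniquely determined.
\end{enumerate}
\end{theorem}

For $M\cong\bfM(I,N,A)$, we call $\vx(M):=I$ the \emph{vertex} of $M$ and $N$ its \emph{source}.
The proof rests on the case of a single break, which occupies the next two lemmas.

\begin{lemma}\label{lem:root}
Suppose that $S=I\sqcup\{s\}$.
Let $d\in\mathcal D_I$ satisfy $d\neq1$ and $dId^{-1}=I$.
If $t\in I$ does not commute with $s$, then $t$ occurs in every reduced expression of $d$.
\end{lemma}

\begin{proof}
We use the geometric representation, with simple roots $\alpha_u$ $(u\in S)$.
Since $d$ is shortest in $dW_I$ and normalizes $I$, it permutes the roots $\alpha_u$ with $u\in I$.
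As $d\neq1$, the root $d(\alpha_s)$ must be negative.
It is not in the span of the $\alpha_u$ with $u\in I$, so its coefficient of $\alpha_s$ is negative.

Consider the root $\beta=s(\alpha_t)=\alpha_t+c\,\alpha_s$, where $c>0$.
The coefficient of $\alpha_s$ in $d(\beta)$ is negative, so $d(\beta)$ is a negative root.
If $d$ were in $W_{S\setminus\{t\}}$, the coefficient of $\alpha_t$ in $d(\beta)$ would still be $1$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:onestep}
Suppose that $S=I\sqcup\{s\}$ and $s\in\partial I$.
If $N$ is a full $H_I$-module, then $\Ind_I^S N$ is indecomposable.
\end{lemma}

\begin{proof}
Fix $t\in I$ that does not commute with $s$.
Assume that $\Ind_I^S N=X\oplus Y$ with $X$ and $Y$ nonzero.
Write $\Phi_0,\rho_0$ for $\Phi_{I,\emptyset},\rho_{I,\emptyset}$, and write $\Phi_1,\rho_1$ for $\Phi_{I,\{s\}},\rho_{I,\{s\}}$.
For $i=0,1$, let
\[
p_i:\Ind_I^S N\to N,\qquad h\otimes x\mapsto\rho_i(h)x,
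\]
be the quotient map onto $\Phi_i(\Ind_I^S N)\cong N$.
We proceed in three steps.

\smallskip
\emph{Step 1: there is an $H_I$-homomorphism $j:N\to\Ind_I^S N$ with $p_0j=0$ and $p_1j=\mathrm{id}_N$.}
The module $\Phi_i(X)\oplus\Phi_i(Y)\cong N$ is indecomposable, so each $\Phi_i$ kills exactly one of $X$ and $Y$.
By Lemma~\ref{lem:phi}(c), neither $X$ nor $Y$ is killed by both.
We may therefore assume that $\Phi_0(X)=0$ and $\Phi_1(Y)=0$.
Then $p_0(X)=0$ and $p_1(Y)=0$.
Define $j(x)$ to be the component of $1\otimes x$ in $X$.
Then $p_0j(x)=0$ and $p_1j(x)=p_1(1\otimes x)=x$.

\smallskip
\emph{Step 2: $\pi_t$ acts on $N$ as the identity.}
Write $j=\sum_d j_d$ with $j_d:N\to U_d$, according to Lemma~\ref{lem:mackey}.
The generator $s$ occurs in the reduced expressions of every $w\notin W_I$, so $p_0$ vanishes on $U_d$ for $d\neq1$.
On $U_1=1\otimes N$ it is bijective.
Hence $p_0j=0$ forces $j_1=0$, and
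\[
\mathrm{id}_N=\sum_{d\neq1}p_1j_d.
\]
Since $\End_{H_I}(N)$ is local, $p_1j_d$ is an automorphism for some $d\neq1$.
Thus $N$ is a summand of $U_d$, which is induced from $I\cap dId^{-1}$.
As $N$ is full, we obtain $dId^{-1}=I$, and so $U_d=\pi_d\otimes N$.

The map $p_1$ sends $U_d$ onto $N$, and $p_1(\pi_d\otimes x)=\rho_1(\pi_d)x$.
Therefore $\rho_1(\pi_d)$ acts invertibly on $N$.
This element is a product of idempotents $\pi_u$ with $u\in I$, and $\pi_t$ is among the factors by Lemma~\ref{lem:root}.
Taking determinants, we see that $\pi_t$ acts invertibly.
An invertible idempotent is the identity.

\smallskip
\emph{Step 3: conclusion.}
The automorphism $\theta$ preserves every parabolic subalgebra, so twisting by $\theta$ commutes with induction.
Hence the twist $N^\theta$ is full and $\Ind_I^S N^\theta$ is decomposable.
Steps 1 and 2, applied to $N^\theta$, show that $1-\pi_t$ also acts on $N$ as the identity.
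This is impossible because $N\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Let $M=\bfM(I,N,A)$.
The module $\bfP^{I^\perp}_A$ has top $\bfF^{I^\perp}_A$, so Lemma~\ref{lem:phi}(a) yields
\begin{equation}\label{eq:phiM}
\Phi_{I,B}(M)\cong
\begin{cases}
N&\text{if }B\cap I^\perp=A,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The sets $B$ in the first case are the sets $A\cup C$ with $C\subseteq\partial I$.

(a) Let $M=X\oplus Y$.
For each $C\subseteq\partial I$, the functor $\Phi_{I,A\cup C}$ is nonzero on exactly one of $X$ and $Y$.
We say that $C$ \emph{selects} this summand.

Let $s\in\partial I\setminus C$ and put $B=A\cup C$.
By~\eqref{eq:split} and Lemma~\ref{lem:phi}(a), the module $\Phi_{I\cup\{s\},B}(M)$ is a summand of $\Ind_I^{I\cup\{s\}}N$.
The latter is indecomposable by Lemma~\ref{lem:onestep}.
Hence $\Phi_{I\cup\{s\},B}$ kills one of $X$ and $Y$.
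By Lemma~\ref{lem:phi}(b), that summand is killed by both $\Phi_{I,B}$ and $\Phi_{I,B\cup\{s\}}$.
Thus $C$ and $C\cup\{s\}$ select the same summand.

It follows that all subsets of $\partial I$ select the same summand, say $X$.
Together with~\eqref{eq:phiM}, this shows that $\Phi_{I,B}(Y)=0$ for all $B\subseteq S\setminus I$.
By Lemma~\ref{lem:phi}(c), $Y=0$.

(b) If $I\subseteq L$, then $M$ is $L$-projective by~\eqref{eq:split} and transitivity of induction.
Conversely, suppose that $M$ is a summand of $\Ind_L^S N'$.
Applying $\Phi_{I,A}$, we find from~\eqref{eq:phiM} and Lemma~\ref{lem:phi}(a) that $N$ is a summand of a module induced from $I\cap L$.
Since $N$ is full, $I\subseteq L$.

(c) Let $M'$ be indecomposable, and choose $I$ minimal such that $M'$ is $I$-projective.
Then $M'$ is a summand of $\Ind_I^S N$ for some indecomposable $N$, and $N$ is full by the minimality of $I$.
By~\eqref{eq:split} and (a), we have $M'\cong\bfM(I,N,A)$ for some $A$.
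The set $I$ is determined by (b), and then $A$ and $N$ are determined by~\eqref{eq:phiM}.
\end{proof}

We can now decompose an arbitrary induced module.
Write $\bfM^L(I,N,A)$ for the modules of Theorem~\ref{thm:classification} formed over $H_L$, so that $I\subseteq L$ and $A\subseteq I^\perp\cap L$.

\begin{theorem}\label{thm:induction}
Let $L\subseteq S$ and let $M\cong\bfM^L(I,N,A)$ be an indecomposable $H_L$-module.
Then
\[
\Ind_L^S M\cong\bigoplus_{\substack{A'\subseteq I^\perp\\ A'\cap L=A}}\bfM(I,N,A').
\]
Thus $\Ind_L^S M$ has $2^{|I^\perp\setminus L|}$ indecomposable summands, which are pairwise nonisomorphic and all have vertex $I$.
In particular, it is indecomposable if and only if every generator outside $L$ is adjacent to $\vx(M)$ in the Coxeter graph.
\end{theorem}

\begin{proof}
Put $K=I^\perp\cap L$.
By transitivity of induction,
\[
\Ind_L^S M\cong\Ind_{I\cup I^\perp}^S\bigl(N\otimes\Ind_K^{I^\perp}\bfP^K_A\bigr).
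\]
The module $\Ind_K^{I^\perp}\bfP^K_A$ is projective.
By Frobenius reciprocity, it contains $\bfP^{I^\perp}_{A'}$ once if $A'\cap K=A$, and not at all otherwise.
The assertions now follow from Theorem~\ref{thm:classification}.
\end{proof}

If $L\supseteq I\cup I^\perp$, induction is therefore a bijection between the isomorphism classes of indecomposable modules with vertex $I$ over $H_L$ and over $H$.
This is a Green correspondence in which no additional summands appear.

The next corollary restricts the vertex of a module in terms of its projective cover.

\begin{corollary}\label{cor:top}
Let $M=\bfM(I,N,A)$, and let $\bigoplus_{K\subseteq I}(\bfP^I_K)^{\oplus m_K}$ be the projective cover of $N$.
Then the projective cover of $M$ is
\[
\bigoplus_{K\subseteq I}\ \bigoplus_{C\subseteq\partial I}\bfP_{K\cup A\cup C}^{\oplus m_K}.
\]
If $M$ has a simple top, then $\vx(M)$ is a union of connected components of the Coxeter graph.
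If moreover $W$ is irreducible, then $M$ is either projective or full.
\end{corollary}

\begin{proof}
The formula follows from~\eqref{eq:phiM} and Lemma~\ref{lem:phi}(c).
It shows that the cover has at least $2^{|\partial I|}$ summands, so a simple top forces $\partial I=\emptyset$.
For irreducible $W$, this means that $I=\emptyset$ or $I=S$.
\end{proof}

\begin{corollary}
A subset $I\subseteq S$ is the vertex of an indecomposable $H$-module if and only if the Coxeter graph of $I$ has no isolated node.
\end{corollary}

\begin{proof}
We must decide when a full $H_I$-module exists.
If $t\in I$ is isolated, then $H_I=H_{I\setminus\{t\}}\otimes(\kk\times\kk)$, and every $H_I$-module is $(I\setminus\{t\})$-projective.

If there is no isolated node, choose $J\subseteq I$ meeting each component $K$ of $I$ in a nonempty proper subset.
By Corollary~\ref{cor:top}, the vertex of $\bfF^I_J$ is a union of components.
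If it missed $K$, then the restriction $\bfF^K_{J\cap K}$ would be projective over $H_K$.
Writing $w_Z$ for the longest element of $W_Z$, both $w_{J\cap K}$ and $w_Kw_{K\setminus J}$ have right descent set $J\cap K$ in $W_K$.
Their lengths differ, because $K$ is connected and so some positive root of $W_K$ belongs to neither $W_{J\cap K}$ nor $W_{K\setminus J}$.
By~\eqref{eq:norton}, $\bfF^K_{J\cap K}$ is not projective.
Hence $\bfF^I_J$ is full.
\end{proof}

\section{The decomposition of induction products}\label{sec:product}

From now on, $\kk$ is algebraically closed.
An outer tensor product of indecomposable modules is then indecomposable, because its endomorphism algebra is a tensor product of local algebras with residue field $\kk$.

We say that an $H_n(0)$-module has \emph{degree} $n$.
For modules $M_1,\dots,M_k$ of positive degrees $n_1,\dots,n_k$, their \emph{induction product} is
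\[
M_1\boxtimes\cdots\boxtimes M_k:=
H_n(0)\otimes_{H_{n_1}(0)\otimes\cdots\otimes H_{n_k}(0)}(M_1\otimes\cdots\otimes M_k),
\]
where $n=n_1+\dots+n_k$.
Suppose that the $M_j$ are indecomposable.
We call an index $1\le j<k$ \emph{open} if
\[
s_{n_j-1}\notin\vx(M_j)\quad\text{and}\quad s_1\notin\vx(M_{j+1}).
\]
The condition on a module of degree $1$ is regarded as satisfied.

\begin{theorem}\label{thm:product}
Let $M_1,\dots,M_k$ be indecomposable, and let $r$ be the number of open indices.
Then $M_1\boxtimes\cdots\boxtimes M_k$ is a direct sum of $2^r$ pairwise nonisomorphic indecomposable modules.
If every $M_j$ has a simple top, then $j$ is open if and only if $M_j$ and $M_{j+1}$ are both projective.
\end{theorem}

\begin{proof}
Let $L$ be obtained from $\{s_1,\dots,s_{n-1}\}$ by deleting $s_{n_1+\dots+n_j}$ for $1\le j<k$.
Let $I\subseteq L$ be the union of the sets $\vx(M_j)$, each shifted to its block.
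The $H_L$-module $M=M_1\otimes\cdots\otimes M_k$ is indecomposable and $I$-projective.

Suppose that $M$ is $K$-projective for some $K\subseteq L$.
Its restriction to the $j$th tensor factor of $H_L$ is a sum of copies of $M_j$.
This restriction is a summand of a module induced from the part of $K$ in the $j$th block.
By Theorem~\ref{thm:classification}(b), we get $I\subseteq K$.
Thus $\vx(M)=I$.

The generator $s_{n_1+\dots+n_j}$ belongs to $I^\perp$ exactly when $j$ is open, so the first assertion follows from Theorem~\ref{thm:induction}.
The second follows from Corollary~\ref{cor:top}.
\end{proof}

\begin{example}
By~\cite[Section~3]{CKNO}, the dual immaculate module $\mathcal V_\alpha$ has an indecomposable projective cover, and it is projective exactly when $\alpha$ is a hook $(a,1^b)$.
Hence $\mathcal V_\alpha\boxtimes\mathcal V_\beta$ is indecomposable unless $\alpha$ and $\beta$ are both hooks.
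\end{example}

Call an indecomposable module of positive degree \emph{prime} if it is not isomorphic to an induction product of two modules of positive degree.
Let $\mathcal R$ be the free abelian group on the isomorphism classes of indecomposable $H_n(0)$-modules for all $n\ge0$, with the ring structure given by $\boxtimes$.
The projective modules span a subring isomorphic to the ring $\mathrm{NSym}$ of noncommutative symmetric functions, which is a free associative algebra~\cite{KT}.

\begin{theorem}\label{thm:factor}
\hfill
\begin{enumerate}[label={\rm(\alph*)}]
\item A product of primes is indecomposable if and only if no two consecutive factors are projective.
\item Every indecomposable module of positive degree is isomorphic to a product of primes, and the sequence of factors is unique up to isomorphism of its terms.
\item The ring $\mathcal R$ is the free product of $\mathrm{NSym}$ with the free associative algebra on the nonprojective primes.
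In particular, $\mathcal R$ is a free associative $\mathbb Z$-algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We claim that the vertex of a nonprojective prime of degree $n$ contains $s_1$ and $s_{n-1}$.
Let the prime be $\bfM(I,N,A)$, and let $s_i$ be the last element of the nonempty set $I$.
Suppose that $i<n-1$.
Then $s_{i+1}\in\partial I$, and $Z=\{s_{i+2},\dots,s_{n-1}\}$ is contained in $I^\perp$ and commutes with the rest of $I\cup I^\perp$.
The definition of $\bfM(I,N,A)$ then exhibits it as $M'\boxtimes\bfP^Z_{A\cap Z}$, with factors of degrees $i+1$ and $n-i-1$.
This contradicts primality.
The argument for $s_1$ is symmetric, so the claim holds.
Assertion (a) now follows from Theorem~\ref{thm:product}.

(b) The factors of an indecomposable product are indecomposable, so existence follows by induction on the degree.
For uniqueness, suppose that
\[
M'\boxtimes M''\cong Q'\boxtimes Q''
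\]
is indecomposable of degree $n$, where $M'$ and $Q'$ are primes of degrees $a\le b<n$.
By induction, it suffices to show that $M'\cong Q'$ and $M''\cong Q''$.
We apply $\Phi_{S\setminus\{s_b\},\emptyset}$ to both sides and use Lemma~\ref{lem:phi}(a).

{\it Case 1: $a=b$.}
We obtain $M'\otimes M''\cong Q'\otimes Q''$.
Restriction to each tensor factor gives the desired isomorphisms.

{\it Case 2: $a<b$.}
We find that $Q'\otimes Q''$ is induced from $M'\otimes V$ for some module $V$ over $H_{b-a}(0)\otimes H_{n-b}(0)$.
Let $V'$ be an indecomposable summand of the restriction of $V$ to $H_{b-a}(0)$.
Restricting to $H_b(0)$, we see that every indecomposable summand of $M'\boxtimes V'$ is isomorphic to $Q'$.
These summands are pairwise nonisomorphic by Theorem~\ref{thm:product}, so $Q'\cong M'\boxtimes V'$.
Since $Q'$ is prime, this case does not occur.

(c) By Frobenius reciprocity, a product of two nonzero modules of positive degree has at least two simple summands in its top.
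Hence every projective indecomposable of positive degree is prime.
By (a) and (b), a basis of $\mathcal R$ is given by the words in nonprojective primes and projective indecomposables of positive degree in which no two projective letters are adjacent.
This is the standard basis of the free product.
\end{proof}

\section{The decomposition of $X_D$ for an arbitrary skew shape $D$}\label{sec:skew}

Let $D_1,\dots,D_k$ be the connected components of a nonempty skew shape $D$, listed from top right to bottom left.
When $D_j$ and $D_{j+1}$ are both ribbons, they can be joined into one ribbon in two ways: the top right box of $D_{j+1}$ is placed either directly below or directly left of the bottom left box of $D_j$.
Let $[D]$ be the collection of skew shapes obtained by making one such choice for every pair of consecutive ribbon components.

\begin{theorem}\label{thm:skew}
We have
\[
X_D\cong\bigoplus_{D'\in[D]}X_{D'},
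\]
and the summands are indecomposable and pairwise nonisomorphic.
In particular, $X_D$ is indecomposable if and only if no two consecutive components of $D$ are ribbons.
\end{theorem}

We need the following facts, which are contained in~\cite{KLO}.
We include a proof by the strip method of~\cite{CKNO}.
Let $T_0\in\SYT(D)$ be the tableau filled row by row from the top, and put
\[
J_D:=\{s_i\mid i\text{ and }i+1\text{ lie in the same row of }T_0\}.
\]

\begin{lemma}\label{lem:skew}
\hfill
\begin{enumerate}[label={\rm(\alph*)}]
\item $X_D$ is generated by $T_0$, and $X_D\cong X_{D_1}\boxtimes\cdots\boxtimes X_{D_k}$.
\item If $D$ is connected, then the projective cover of $X_D$ is $\bfP_{J_D}$.
\item If $D$ is connected, then $X_D$ is projective if and only if $D$ is a ribbon.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $T\neq T_0$, then some $i+1$ lies in a higher row of $T$ than $i$.
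As $T$ is standard, $i+1$ is also strictly right of $i$.
Hence $T'=s_i\cdot T$ is standard and $\pi_i\cdot T'=T$.
The tableau $T'$ has fewer pairs $a<b$ with $a$ in a lower row than $b$.
By induction, $T_0$ generates $X_D$.

Now consider the tableaux in which each $D_j$ has the same set of entries as in $T_0$.
They span a module over the corresponding parabolic subalgebra that is isomorphic to $X_{D_1}\otimes\cdots\otimes X_{D_k}$ and contains $T_0$.
We obtain a surjection $X_{D_1}\boxtimes\cdots\boxtimes X_{D_k}\to X_D$ between spaces of the same dimension.

(b) Let $f:X_D\to\bfF_J$ be nonzero.
By (a), $f$ is determined by $f(T_0)\neq0$.
Since $\pi_i\cdot T_0=T_0$ for $s_i\in J_D$, we have $J_D\subseteq J$.

Suppose that $s_i\in J\setminus J_D$.
Then $i$ and $i+1$ lie in two consecutive rows of $T_0$, whose entries form an interval $[a,b]$.
Let $w$ be the longest permutation of $[a,b]$.
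All of $s_a,\dots,s_{b-1}$ belong to $J$, so $f(\pi_w\cdot T_0)=f(T_0)\neq0$.
Thus $T=\pi_w\cdot T_0$ is a tableau in which $a,\dots,b$ fill the same two rows.
It is fixed by $\pi_a,\dots,\pi_{b-1}$, so by~\eqref{eq:action} these entries lie in distinct columns.
But consecutive rows of a connected shape share a column, a contradiction.
Therefore $J=J_D$, and the top of $X_D$ is $\bfF_{J_D}$.

(c) Let $R$ be the ribbon with the same row lengths as $D$.
Read a tableau of shape $R$ row by row from the top, each row from right to left.
This identifies $\SYT(R)$ with the permutations having descent set $J_D$, so $\dim\bfP_{J_D}=|\SYT(R)|$ by~\eqref{eq:norton}.
By (b), $X_D$ is projective exactly when $|\SYT(D)|=|\SYT(R)|$.

Sliding the rows apart gives an injection $\SYT(D)\to\SYT(R)$, which is the identity if $D=R$.
Otherwise, two consecutive rows of $D$ share at least two columns.
In every tableau of shape $D$, the first entry of the upper row is then smaller than the next-to-last entry of the lower row.
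This inequality fails for the tableau of shape $R$ filled column by column from the left.
So the injection is not surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
By Lemma~\ref{lem:skew}, $X_D$ is the induction product of the modules $X_{D_j}$.
Each of these has a simple top, and it is projective exactly when $D_j$ is a ribbon.
By Theorem~\ref{thm:product}, $X_D$ has $2^r$ pairwise nonisomorphic indecomposable summands, where $r$ is the number of pairs of consecutive ribbon components.

It remains to identify the summands.
If $R_1$ and $R_2$ are ribbons, then $X_{R_1}\boxtimes X_{R_2}$ is projective.
By Frobenius reciprocity and Lemma~\ref{lem:skew}(b), (c), it is isomorphic to $X_{R'}\oplus X_{R''}$, where $R'$ and $R''$ are the two ways of joining $R_1$ and $R_2$.
Repeated use of this isomorphism gives $X_D\cong\bigoplus_{D'\in[D]}X_{D'}$.
There are $2^r$ nonzero terms, so each of them is indecomposable.
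\end{proof}

\begin{example}
Let $D$ have components $(2,2),(1),(1)$, in this order, and let $E$ have components $(1),(2,2),(1)$.
Both $X_D$ and $X_E$ have dimension $60$, and they have the same composition factors.
The module $X_E$ is indecomposable, with vertex $\{s_2,s_3,s_4\}$.
On the other hand,
\[
X_D\cong(X_{(2,2)}\boxtimes X_{(2)})\oplus(X_{(2,2)}\boxtimes X_{(1,1)}),
\]
and both summands are indecomposable of dimension $30$, with vertex $\{s_1,s_2,s_3\}$.
The difference is that $\{s_2,s_3,s_4\}^\perp=\emptyset$, whereas $\{s_1,s_2,s_3\}^\perp=\{s_5\}$.
\end{example}

We end with two questions that our results leave open.

\begin{remark}
\hfill
\begin{enumerate}[label={\rm(\roman*)}]
\item Theorem~\ref{thm:induction} decomposes an induced module once the summands of the inducing module and their vertices are known.
It gives no criterion for the indecomposability of a weak Bruhat interval module that is not induced.
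Such a criterion, together with a rule for the vertices of the summands, would complete the decomposition of all the modules of~\cite{JKLO}.
\item Some of the indecomposable modules $\mathbf S^\sigma_{\alpha,E}$ studied in~\cite{CKNO} have decomposable projective covers.
For these, Corollary~\ref{cor:top} restricts the vertex but need not determine it.
It would be interesting to read the vertex directly from the source tableau.
\end{enumerate}
\end{remark}

\end{document}
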